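\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\Ahat}{{\widehat A}}
\newcommand{\mach}{{\mathcal M}}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}

\newenvironment{proof}[1][]{\begin{trivlist} \item[\hskip\labelsep
\emph{Proof#1.}]}{\hfill$\square$\end{trivlist}}

\title{Finite subgroups of linear VF groups can have any enumerable
  conjugacy relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
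  Let $Q$ be a finite group whose order is not a prime power.  We show
  that every computably enumerable equivalence relation occurs as the
  conjugacy relation on the copies of $Q$ in a subgroup of $SL(n,\zz)$
  of type VF, with $n$ depending only on $Q$.  In particular,
  conjugacy of elements of finite order can be undecidable in such a
  group, and no algorithm decides whether the finite subgroups fall
  into finitely many conjugacy classes.  We also show that the
  reflection group trick preserves linearity over $\zz$, which gives
  examples that are virtually fundamental groups of closed aspherical
  manifolds.
\end{abstract}

\section{Results}
\label{results}

A group has {\sl type F} if it has a finite classifying space, and {\sl
type VF} if some subgroup of finite index has type F.  For a finite
group $Q$, a {\sl $Q$-subgroup} of a group is a subgroup isomorphic to
$Q$.  A group is {\sl $\zz$-linear} if it embeds in some $GL(n,\zz)$,
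or equivalently in some $SL(n,\zz)$.  Induction of representations
shows that this property passes to overgroups of finite index.

By a theorem of Brown, a group of type VF has only finitely many
conjugacy classes of subgroups of prime power order
\cite[IX.13.2]{brown}.  Leary and Nucinkis \cite{learynucinkis} showed
that the restriction on the order is needed.  Leary \cite{leary} then
found, for each $Q$ not of prime power order, a group of type VF with
infinitely many conjugacy classes of $Q$-subgroups, and Hsu and Leary
\cite{hsuleary} proved that these groups are $\zz$-linear.  Our aim is
to determine what the set of conjugacy classes can be.

There is one evident constraint.  Let $G\le SL(n,\zz)$ be finitely
generated, and let $(Q_a)_{a\in\zz}$ be a {\sl computable} sequence of
finite subgroups of $G$, meaning that an algorithm lists the matrices
in $Q_a$ on input $a$.  One can search for conjugating elements, so the
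relation `$Q_a$ is conjugate to $Q_b$ in $G$' is computably enumerable.
Our main result says that, outside the range of Brown's theorem, this
is the only constraint.

\begin{theorem}\label{main}
  Let $Q$ be a finite group whose order is divisible by at least two
  primes.  There is an integer $n$ with the following property.  For
  every computably enumerable equivalence relation $E$ on $\zz$, there
  are a subgroup $G\le SL(n,\zz)$ of type VF and a computable sequence
  $(Q_a)_{a\in\zz}$ of $Q$-subgroups of $G$ such that
  \begin{enumerate}
  \item every $Q$-subgroup of $G$ is conjugate in $G$ to some $Q_a$;
  \item $Q_a$ and $Q_b$ are conjugate in $G$ if and only if
    $a\mathrel{E}b$.
  \end{enumerate}
  The group $G$ has the form $H\rtimes Q$ with $H$ of type F.  It
  virtually embeds in a right-angled Artin group, and it acts properly
  and cocompactly on a contractible simplicial complex.  A finite
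  generating set for $G$ can be computed from an algorithm that
  enumerates $E$.
\end{theorem}

Taking $E$ to be equality recovers \cite[Cor.\ 2]{hsuleary}.  Other
choices give the following consequences.

\begin{corollary}\label{dichotomy}
  A finite group $Q$ has prime power order if and only if conjugacy of
  $Q$-subgroups is decidable in every $\zz$-linear group of type VF.
  If $m$ is divisible by at least two primes, then conjugacy of
  elements of order $m$ is undecidable in some $\zz$-linear group of
  type VF.
\end{corollary}

\begin{proof}
  If $Q$ has prime power order, Brown's theorem gives a finite list of
  representatives for the conjugacy classes.  The class of a given
  $Q$-subgroup is found by searching for an element that conjugates it
  into this list.  For any other $Q$, apply Theorem~\ref{main} to an
  undecidable relation $E$.

  Now let $Q=\gen{q}$ be cyclic of order $m$.  Each $Q_a$ maps
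  isomorphically to $G/H=Q$; let $q_a\in Q_a$ be the preimage of $q$.
  As $Q$ is abelian, $q_a$ and $q_b$ are conjugate exactly when $Q_a$
  and $Q_b$ are.
\end{proof}

\begin{corollary}\label{finiteness}
  There is an integer $n$ such that no algorithm decides, given a
  finite subset of $SL(n,\zz)$ that generates a group of type VF,
  whether this group has finitely many conjugacy classes of finite
  subgroups.  Moreover, no total computable function of the generating
  set bounds the number of classes in the cases where it is finite.
\end{corollary}

\begin{proof}
  Take $Q=\zz/6$.  Given a Turing machine, put $a\mathrel{E}b$ if $a=b$
  or the machine halts within $\min(|a|,|b|)$ steps.  Then $E$ has $2T$
  classes if the machine halts at step $T\ge1$, and infinitely many if
  it never halts.  Every finite subgroup of the corresponding group $G$
  embeds in $Q$, so those that are not $Q$-subgroups fall into finitely
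  many classes by Brown's theorem.  A decision procedure or a
  computable bound would therefore solve the halting problem.
\end{proof}

Our second theorem carries these phenomena over to manifolds.

\begin{theorem}\label{reflection}
  Let $G$ be a $\zz$-linear group that acts properly and cocompactly on
  a contractible simplicial complex.  Then $G$ is a retract of a
  $\zz$-linear group $G^+$ that acts properly and cocompactly on a
  contractible manifold without boundary.  All but finitely many
  conjugacy classes of finite subgroups of $G^+$ have a representative
  in $G$.
\end{theorem}

\begin{corollary}\label{manifolds}
  Let $Q$ and $E$ be as in Theorem~\ref{main}.  There is a $\zz$-linear
  group, virtually the fundamental group of a closed aspherical
  manifold, with a computable sequence of $Q$-subgroups whose conjugacy
  relation is $E$ and which represents all but finitely many conjugacy
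  classes of $Q$-subgroups.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{reflection} to the group in Theorem~\ref{main}.
  Subgroups of a retract $G$ are conjugate in $G^+$ only if they are
  conjugate in $G$.  A $\zz$-linear group has a torsion-free subgroup
  of finite index, and such a subgroup of $G^+$ acts freely on the
  manifold.
\end{proof}

\begin{remark}
  The building blocks for Theorem~\ref{main} are versions of the
  Bestvina--Brady groups \cite{bb} used in \cite{learynucinkis,leary},
  where conjugacy classes are distinguished by an integer height.  Here
  the heights lie in a lattice, and the blocks are glued so as to
  identify heights according to the rules of a machine.  The machines
  are similar in spirit to the S-machines of \cite{sbr}.  Bridson
  \cite{bridson} found finitely presented subgroups of right-angled
  Artin groups with unsolvable conjugacy problem; those groups are
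  torsion-free.

  The group $G^+$ comes from Davis's reflection group trick
  \cite{davis}, in the equivariant form used by Davis and Leary
  \cite{davisleary}; the additional point is linearity.  Avramidi,
  Okun and Schreve \cite{aos} showed that the trick preserves residual
  finiteness.  Danciger, Gu\'eritaud and Kassel \cite{dgk} showed that
  free products preserve $\zz$-linearity.
\end{remark}

\section{Proofs}

We use the notation for graphs of groups from \cite[I.5]{trees}.  We
also need the following result.  Let $A$ be a right-angled Artin group
with finite standard generating set $S$, and let $\phi:S'\rightarrow
S''$ be an isomorphism between two full subgraphs of its defining
graph.  The group
\[
  \gen{A,t \mid t^{-1}st=\phi(s)\text{ for all }s\in S'}
\]
is called a {\sl right-angled Artin HNN-extension}.  By \cite[Thm.\
1]{hsuleary} it virtually embeds in a finitely generated right-angled
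Artin group, and so it is $\zz$-linear by \cite{dj,hsuwise}.

Until the end of the proof of Theorem~\ref{main}, fix a finite group
$Q$ whose order is divisible by at least two primes, and put
$N=\gen{\tau}\times Q$ with $\gen{\tau}$ infinite cyclic.  The first
lemma rests on a classical construction of actions without fixed points
(compare \cite[I.8]{bredon} and \cite{leary}).

\begin{lemma}\label{complex}
  There is a contractible flag complex $L$ with a proper cocompact
  simplicial action of $N$ such that no simplex of $L$ is preserved by
  $Q$.
\end{lemma}

\begin{proof}
  Let $\Sigma$ be the unit sphere in the space of functions
  $Q\rightarrow\cc$ with sum zero.  Then $Q$ preserves the orientation
  of $\Sigma$ and has no fixed point.  A Sylow subgroup $P$ is proper,
  so it fixes a subsphere of positive dimension, and infinitely many
  $Q$-orbits contain a point $y$ with stabilizer exactly $P$.

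  As a $P$-space, $\Sigma$ is the one-point compactification of the
  tangent space at $y$, and this tangent space has a non-zero $P$-fixed
  vector.  Hence there are $P$-maps $(\Sigma,y)\rightarrow(\Sigma,y)$
  of both degrees $\pm1$.  Pinch off a small sphere at each point of
  the orbit $Qy$, and map these spheres to $\Sigma$ by the translates
  of such a map.  This modifies the identity to a $Q$-map of degree
  $1\pm|Q:P|$.  The indices of the Sylow subgroups have greatest common
  divisor~$1$, so by making modifications at several orbits we obtain a
  $Q$-map $f:\Sigma\rightarrow\Sigma$ of degree zero.

  The mapping torus of $f$ is a $Q$-space without fixed points, and it
  is equivariantly homotopy equivalent to a finite simplicial
  $Q$-complex $K$.  Its map to the circle is $Q$-invariant, so $N$ acts
  on the corresponding infinite cyclic cover of $K$.  This cover is
  homotopy equivalent to the two-sided mapping telescope of the
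  null-homotopic map $f$, and is therefore contractible.  Let $L$ be
  its barycentric subdivision.  A simplex preserved by $Q$ would have a
  fixed barycentre, so there is none.
\end{proof}

Fix such an $L$, with vertex set $V$ and a chosen vertex $v_0$.  Note
that $L$ is locally finite and finite-dimensional.  For a finite set
$I$, let $A_I$ be the right-angled Artin group on the generating set
$V\times I$, in which $(v,i)$ and $(w,j)$ commute when $v$ and $w$ are
equal or adjacent.  The group $N$ permutes the generators, and we put
$\Ahat_I=A_I\rtimes N$.  Define the {\sl height}
\[
  h:\Ahat_I\rightarrow\zz^I,\qquad h(v,i)=e_i,\qquad h(N)=0,
\]
where $(e_i)$ is the standard basis, and let $G_I$ be its kernel.  For
$c\in\zz^I$ write
\[
  x^c=\prod_{i\in I}(v_0,i)^{c_i},
\]
so that $h(x^c)=c$ and $x^cx^d=x^{c+d}$.  For $J\subseteq I$ we regard
$\zz^J$ as a subgroup of $\zz^I$ and $\Ahat_J$ as a subgroup of
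$\Ahat_I$.  Then
\begin{equation}\label{eq:intersection}
  G_J=G_I\cap\Ahat_J.
\end{equation}

We describe the Salvetti complex $Z_I$ of $A_I$ as the space of
functions $z:V\rightarrow\rr^I/\zz^I$ whose support is empty or is the
vertex set of a simplex.  Its universal cover $\widetilde Z_I$ is a
finite-dimensional CAT(0) cube complex with vertex set $A_I$.  The
edges are oriented and are labelled by $V\times I$.  The group
$\Ahat_I$ acts, preserving orientations and permuting the labels
through $N$, and the stabilizer of the vertex $x$ is $xNx^{-1}$.

\begin{lemma}\label{heights}
  Every finite subgroup of $G_I$ maps injectively to $Q$ under the
  projection $\Ahat_I\rightarrow Q$.  Every $Q$-subgroup of $G_I$ is
  conjugate in $G_I$ to $x^cQx^{-c}$ for exactly one $c\in\zz^I$.
\end{lemma}

\begin{proof}
  A finite subgroup $P$ fixes a point of $\widetilde Z_I$
  \cite[II.2.8]{bh}.  It preserves the open cube containing that point,
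  and so fixes the initial vertex $x$ of the cube.  Thus $x^{-1}Px$
  lies in $N$, and hence in $Q$.  This proves the first statement, and
  shows that every $Q$-subgroup has the form $xQx^{-1}$ with $x\in
  A_I$.

  If $Q$ fixed two vertices, it would fix the geodesic between them and
  would preserve a cube of positive dimension.  The labels of that cube
  would project to a simplex of $L$ preserved by $Q$, which is
  impossible.  So each $Q$-subgroup fixes a unique vertex $x$.  The
  group $G_I$ preserves the heights of vertices, and is transitive on
  the vertices of each height.  Therefore $h(x)$ is a complete
  invariant of the conjugacy class.
\end{proof}

\begin{lemma}\label{spaces}
  For each $I$ there is a contractible polyhedron $X_I$ with a
  piecewise linear action of $\Ahat_I$ whose restriction to $G_I$ is
  proper and cocompact.  For $J\subseteq I$ there is an
  $\Ahat_J$-equivariant piecewise linear embedding $X_J\rightarrow
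  X_I$.
\end{lemma}

\begin{proof}
  Describe a point $y\in L$ by its barycentric coordinates
  $y:V\rightarrow[0,1]$, and let
  \[
    Y_I=\set{(y,z)\in L\times Z_I \;:\;
      \supp y\cup\supp z\text{ spans a simplex of }L}.
  \]
  This is a subcomplex of $L\times Z_I$.  Its part over an open cell of
  $Z_I$ with support $\sigma$ is the product of that cell with the
  closed star of $\sigma$, or with $L$ if $\sigma$ is empty.  All of
  these are contractible, so $Y_I\rightarrow Z_I$ is a homotopy
  equivalence.  Hence the preimage $\widetilde Y_I$ of $Y_I$ in
  $L\times\widetilde Z_I$ is contractible.  The diagonal action of
  $\Ahat_I$ on $\widetilde Y_I$ is proper, since $A_I$ acts by deck
  transformations and $N$ acts properly on $L$.

  The map $(y,z)\mapsto\sum_v z(v)$ lifts to a map $\tilde h:\widetilde
  Y_I\rightarrow\rr^I$ that is equivariant with respect to $h$.  The
  formula
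  \[
    r\cdot(y,z)=(y,z'),\qquad z'(v)=z(v)+y(v)\,r\qquad(r\in\rr^I)
  \]
  defines an action of $\rr^I$ on $Y_I$ that commutes with $N$.  It
  lifts to an action on $\widetilde Y_I$ that commutes with $\Ahat_I$
  and satisfies $\tilde h(r\cdot\xi)=r+\tilde h(\xi)$.  Put
  $X_I=\widetilde Y_I/\rr^I$, and identify it with the polyhedron
  $\tilde h^{-1}(0)$.  Then $\widetilde Y_I\cong X_I\times\rr^I$, so
  $X_I$ is contractible.  An element $g\in\Ahat_I$ acts on this level
  set by $\xi\mapsto(-h(g))\cdot g\xi$, which is piecewise linear.

  The subgroup $G_I$ preserves the level set in $\widetilde Y_I$, so it
  acts properly on $X_I$.  The quotient $X_I/(A_I\cap G_I)$ is a closed
  subspace of $Y_I$, and $Y_I/N$ is compact because $L$ is locally
  finite and $L/N$ is compact.  So the action of $G_I$ is cocompact.
  Finally, the inclusion $\widetilde Y_J\subseteq\widetilde Y_I$
  induces the required embedding.
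\end{proof}

We now introduce the data for gluing these groups.  A {\sl machine}
$\mach$ is a finite connected directed graph, whose vertices are called
{\sl states} and whose edges are called {\sl rules}, together with
\begin{enumerate}
\item for each state $s$, a finite set $I_s$ of {\sl registers}, taken
  from a fixed infinite set;
\item for each rule $\theta$ from $s$ to $s'$, a subset
  $I_\theta\subseteq I_s\cap I_{s'}$ and vectors $c_\theta\in\zz^{I_s}$
  and $d_\theta\in\zz^{I_{s'}}$.
\end{enumerate}
The {\sl shape} of $\mach$ consists of all these data except the
vectors.  The {\sl configuration graph} $C(\mach)$ has a vertex $(s,v)$
for each state $s$ and each $v\in\zz^{I_s}$.  For each rule $\theta$
from $s$ to $s'$ and each $u\in\zz^{I_\theta}$, it has an edge joining
$(s,c_\theta+u)$ to $(s',d_\theta+u)$.  Edges may be traversed in
either direction.

A machine determines a graph of groups with vertex groups $G_{I_s}$,
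edge groups $G_{I_\theta}$, and attaching homomorphisms
\begin{equation}\label{eq:attach}
  g\mapsto x^{c_\theta}gx^{-c_\theta}\in G_{I_s},\qquad
  g\mapsto x^{d_\theta}gx^{-d_\theta}\in G_{I_{s'}}.
\end{equation}
These make sense because each $G_I$ is normal in $\Ahat_I$.  Let
$G(\mach)$ be the fundamental group of this graph of groups, based at
some state.

\begin{lemma}\label{classes}
  The group $G(\mach)$ acts properly and cocompactly on a contractible
  simplicial complex, and has the form $H\rtimes Q$ with $H$ of type F.
  Its conjugacy classes of $Q$-subgroups are in bijection with the
  components of $C(\mach)$.  Under this bijection the subgroup
  $x^vQx^{-v}$ of the vertex group $G_{I_s}$ corresponds to the
  component of $(s,v)$.
\end{lemma}

\begin{proof}
  Write $G=G(\mach)$, and let $T$ be the Bass--Serre tree.  Form a tree
  of spaces over $T$ from copies of the $X_{I_s}$ and the
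  $X_{I_\theta}\times[0,1]$.  The two ends of
  $X_{I_\theta}\times[0,1]$ are attached by the embeddings of
  Lemma~\ref{spaces}, followed by the actions of $x^{c_\theta}$ and
  $x^{d_\theta}$ respectively.  These maps are equivariant with respect
  to \eqref{eq:attach}.  We obtain a contractible polyhedron with a
  proper cocompact piecewise linear action of $G$, and we give it an
  invariant triangulation.

  The projections of the vertex groups to $Q$ extend to a split
  surjection $G\rightarrow Q$, since each $x^c$ projects trivially.
  Every finite subgroup of $G$ is conjugate into a vertex group, so the
  kernel $H$ is torsion-free by Lemma~\ref{heights}.  Thus $H$ acts
  freely and cocompactly on a contractible complex, and has type F.

  For each $Q$-subgroup $P\le G$, the fixed set $T^P$ is a non-empty
  subtree.  The group $G$ acts on the disjoint union $\mathcal T$ of
  these trees, so the components of $\mathcal T/G$ correspond to the
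  conjugacy classes of $Q$-subgroups.  The vertices of $\mathcal T/G$
  lying over a state $s$ are the conjugacy classes of $Q$-subgroups of
  $G_{I_s}$, and likewise for the edges lying over a rule $\theta$.  By
  Lemma~\ref{heights} these are indexed by $\zz^{I_s}$ and
  $\zz^{I_\theta}$.  By \eqref{eq:attach}, the edge indexed by $u$ has
  its ends indexed by $c_\theta+u$ and $d_\theta+u$.  Hence $\mathcal
  T/G=C(\mach)$.
\end{proof}

Let $K$ be the set of all registers of $\mach$, and define
\[
  \Ahat^+=\gen{\Ahat_K,\ y_\theta\ \ (\theta\text{ a rule})\ \mid\
    y_\theta\text{ commutes with }\Ahat_{I_\theta}}.
\]
This group depends only on the shape of $\mach$.

\begin{lemma}\label{embed}
  The group $\Ahat^+$ has a subgroup of finite index that is a
  right-angled Artin HNN-extension.  The inclusions of the vertex
  groups in $\Ahat_K$, together with the assignment
  \begin{equation}\label{eq:stable}
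    t_\theta\mapsto x^{c_\theta}\,y_\theta\,x^{-d_\theta}
  \end{equation}
  on the edge letters, define an embedding of $G(\mach)$ in $\Ahat^+$.
\end{lemma}

\begin{proof}
  We have $\Ahat^+=A^+\rtimes N$, where $A^+$ is the right-angled Artin
  group obtained from $A_K$ by adding generators $y_\theta$ that
  commute with $V\times I_\theta$, and $N$ fixes each $y_\theta$.  Let
  $V_0$ be a set of representatives for the free action of $\gen{\tau}$
  on $V$, and put $V_R=\bigcup_{i=0}^R\tau^iV_0$.  Choose $R\ge1$ so
  that every edge of $L$ has a translate under $\gen\tau$ with both
  ends in $V_R$.  Let
  \[
    S=(V_R\times K)\cup\set{y_\theta},\qquad
    S'=(V_{R-1}\times K)\cup\set{y_\theta},
  \]
  and let $\phi$ be the restriction of $\tau$ to $S'$.  The conjugates
  of $S$ by powers of the stable letter in the resulting right-angled
  Artin HNN-extension give exactly the standard generators and
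  relations of $A^+$.  So this HNN-extension is
  $A^+\rtimes\gen{\tau}$, which has index $|Q|$ in $\Ahat^+$.

  The assignment \eqref{eq:stable} respects the relations
  \[
    t_\theta^{-1}\bigl(x^{c_\theta}gx^{-c_\theta}\bigr)t_\theta
    =x^{d_\theta}gx^{-d_\theta}\qquad(g\in G_{I_\theta}),
  \]
  and so defines a homomorphism.  Consider the image of a reduced word
  for $G(\mach)$ in $\Ahat^+$, which is a multiple HNN-extension of
  $\Ahat_K$.  A subword $t_\theta^{-1}gt_\theta$ gives a pinch only if
  $x^{-c_\theta}gx^{c_\theta}\in\Ahat_{I_\theta}$.  This element has
  height zero, so by \eqref{eq:intersection} it would lie in
  $G_{I_\theta}$, and the original word would not be reduced.  Subwords
  $t_\theta gt_\theta^{-1}$ are handled in the same way, using
  $d_\theta$.  The homomorphism is injective on vertex groups, so it is
  injective by Britton's lemma.
\end{proof}

It remains to design a machine for $E$.  Theorem~\ref{main} accounts
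for all $Q$-subgroups, so we must control every component of the
configuration graph, including those that no intended computation
visits.  This is the purpose of the next definition.  Say that a
machine {\sl realises} a map $f:\zz^I\rightarrow\zz^J$ if it has
distinct states $\inn$ and $\out$, with register sets $I$ and $J$, such
that
\begin{enumerate}
\item each component of the configuration graph contains exactly one
  vertex of the form $(\out,w)$;
\item $(\inn,v)$ and $(\out,f(v))$ lie in the same component, for all
  $v\in\zz^I$.
\end{enumerate}
An {\sl identity rule} between two states with the same registers is a
rule that uses all of these registers and has both vectors zero.

\begin{lemma}\label{polynomials}
  Realisable maps are closed under composition, under products with
  identity maps, and under renaming the registers of the domain or of
  the codomain.  Every polynomial map $\zz^I\rightarrow\zz^J$ with
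  integer coefficients is realisable.
\end{lemma}

\begin{proof}
  To compose, take the disjoint union of two machines and join the
  state $\out$ of the first to the state $\inn$ of the second by an
  identity rule.  Each component of the first configuration graph is
  attached at a single vertex, so no components of the second are
  merged.  To pass from $f$ to $f\times\mathrm{id}_\zz$, with a new
  register $j$, first rename any internal use of $j$ and then add $j$
  to every state and every rule.

  If $I\subseteq J$ and $d\in\zz^J$, a single rule from $\inn$ to
  $\out$ realises the map $\zz^I\rightarrow\zz^J$ given by $v\mapsto
  v+d$.  For $i\notin I$, the projection
  $\zz^{I\cup\set i}\rightarrow\zz^I$ is realised with two rules.  The
  first goes from $\inn$ to itself, uses all the registers, and adds
  $e_i$.  The second goes from $\inn$ to $\out$, uses the registers
  $I$, and has both vectors zero.

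  Next let $f$ be a realisable permutation of $\zz^I$, and let $j$ and
  $k$ be distinct registers outside $I$.  We claim that the map
  \begin{equation}\label{eq:iterate}
    \zz^{I\cup\set j}\rightarrow\zz^{I\cup\set k},\qquad
    (v,m)\mapsto(f^m(v),m)
  \end{equation}
  is realisable.  Start with a machine that realises
  $(v,m,l)\mapsto(f(v),m,l)$ on $\zz^{I\cup\set{j,k}}$.  Add a rule
  joining $(\out,(v,m,l))$ to $(\inn,(v,m-1,l+1))$ for all $v$, $m$ and
  $l$.  The components now correspond, via the state $\out$, to the
  orbits of the permutation
  \[
    (v,m,l)\mapsto(f(v),m-1,l+1).
  \]
  Each orbit contains exactly one point with $m=0$, and the orbit of
  $(v,m,0)$ contains $(f^m(v),0,m)$.  Add a new input state with
  registers $I\cup\set j$, joined to the old state $\out$ along the
  sublattice $l=0$.  Add also a new output state with registers
  $I\cup\set k$, joined to the old state $\out$ along the sublattice
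  $m=0$.  This proves the claim.

  When $f$ is the identity, \eqref{eq:iterate} moves the contents of
  one register to an unused one.  Repeating this, we can rename
  registers at will.  Applying the claim to $u\mapsto u+1$ gives
  $(u,v)\mapsto(u+v,v)$, and applying it to this map gives
  $(u,v,w)\mapsto(u+vw,v,w)$.  We can therefore append a new register
  holding a constant, a copy of a register, or the sum or product of
  two registers, and we can discard registers.  Every polynomial map is
  a composite of such operations.
\end{proof}

\begin{lemma}\label{coequaliser}
  Let $f_i,g_i:\zz^{I_i}\rightarrow\zz$ be finitely many pairs of
  realisable maps, and let $\sim$ be the equivalence relation on $\zz$
  generated by $f_i(v)\sim g_i(v)$ for all $i$ and $v$.  There is a
  machine with a state $s$, having one register, such that every
  component of the configuration graph contains some $(s,a)$, and
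  $(s,a)$ and $(s,b)$ lie in the same component if and only if $a\sim
  b$.
\end{lemma}

\begin{proof}
  Take disjoint machines for all of the maps, with a common name for
  the output register.  Join each of their states $\out$ to a new state
  $s$ by an identity rule.  At this point each component contains
  exactly one vertex $(s,a)$.  Now, for each $i$, join the states
  $\inn$ of the machines for $f_i$ and $g_i$ by an identity rule.  The
  new edge indexed by $v$ links the components of $(s,f_i(v))$ and
  $(s,g_i(v))$.
\end{proof}

\begin{proof}[ of Theorem \ref{main}]
  Define $\chi:\zz\rightarrow\zz$ by $\chi(0)=1$ and $\chi(w)=0$ for
  $w\ne0$.  We first show that $\chi$ is realisable.  The equivalence
  relation generated by $w\sim2w$ and $2w+1\sim2w+3$ has two classes,
  namely $\set0$ and $\zz\setminus\set0$.  Take the machine that
  Lemmas~\ref{polynomials} and~\ref{coequaliser} provide for it, and
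  regard $s$ as the state $\inn$.  Add a state $\out$ with one
  register, and two rules with no registers, one joining $(s,0)$ to
  $(\out,1)$ and the other joining $(s,1)$ to $(\out,0)$.  The
  resulting machine realises $\chi$.

  Let $E_e$ be the equivalence relation generated by the $e$th
  computably enumerable subset of $\zz^2$.  The set of triples
  $(e,a,b)$ with $a\mathrel{E_e}b$ is computably enumerable.  By the
  theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}, there
  is an integer polynomial $p$ such that
  \[
    a\mathrel{E_e}b\quad\Longleftrightarrow\quad
    p(e,a,b,z)=0\text{ for some }z\in\zz^r.
  \]
  By Lemma~\ref{polynomials} and the previous paragraph, the maps
  \[
    f(a,b,z)=a,\qquad
    g_e(a,b,z)=a+(b-a)\,\chi\bigl(p(e,a,b,z)\bigr)
  \]
  are realisable.  The pairs $(f(v),g_e(v))$ are exactly the pairs in
  $E_e$.  Let $\mach_e$ be the machine that Lemma~\ref{coequaliser}
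  gives for $f$ and $g_e$.  We may realise $g_e$ by appending the
  constant $e$ and then applying a fixed machine.  So the shape of
  $\mach_e$ is independent of $e$, which appears only as one entry of
  one vector.

  Given $E=E_e$, let $G=G(\mach_e)$, based at the state $s$, and let
  $Q_a=x^aQx^{-a}\le G_{I_s}$.  Lemmas~\ref{classes}
  and~\ref{coequaliser} give statements 1 and 2, the decomposition
  $G=H\rtimes Q$, and the proper cocompact action.

  By Lemma~\ref{embed}, $G$ embeds in a group $\Ahat^+$ that does not
  depend on $e$.  This group virtually embeds in a right-angled Artin
  group, so we may fix an embedding $\Ahat^+\rightarrow SL(n,\zz)$,
  with $n$ depending only on $Q$.  The matrices in $Q_a$ are computable
  from $a$.  The vertex groups are finitely generated, by
  Lemma~\ref{spaces}, and do not depend on $e$.  So $G$ is generated by
  a fixed finite list of words in elements of the vertex groups and the
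  letters $t_\theta$, and by \eqref{eq:stable} the corresponding
  matrices are computable from $e$.
\end{proof}

For Theorem~\ref{reflection} we need to represent a Coxeter group with
infinitely many generators on a lattice of finite rank.  We do this by
choosing a Cartan matrix of finite rank.

\begin{lemma}\label{linear}
  Let $G\le GL(n,\zz)$ act on a locally finite simplicial graph, with
  finite vertex stabilizers and finitely many orbits of vertices.  Let
  $W$ be the right-angled Coxeter group with one generator for each
  vertex, in which adjacent vertices commute.  Then $W\rtimes G$ is
  $\zz$-linear.
\end{lemma}

\begin{proof}
  Let $S$ be the vertex set.  For each orbit representative $s$, only
  finitely many $g\in G$ send $s$ to itself or to a neighbour.  After
  replacing $G$ by a normal congruence subgroup, we may assume that $G$
  acts freely on $S$ and that adjacent vertices lie in different
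  orbits.  Let $s_1,\dots,s_k$ be orbit representatives, and let
  $D_{ij}$ be the finite set of $d\in G$ for which $ds_j$ is equal or
  adjacent to $s_i$.  Write $\|\cdot\|^2$ for the sum of the squares of
  the entries of a matrix, and define
  \[
    \alpha(gs_i,g's_j)=2\delta_{ij}
      -4\prod_{d\in D_{ij}}\|g^{-1}g'-d\|^2 .
  \]
  This is a $G$-invariant function $S\times S\rightarrow\zz$.  We have
  $\alpha(s,s)=2$, and $\alpha(s,s')=0$ if $s$ and $s'$ are adjacent.
  In all other cases $\alpha(s,s')\le-2$.

  Let $U$ be the group of functions $u:S\rightarrow\zz$ such that, for
  each $j$, the value $u(gs_j)$ is a polynomial in the entries of $g$
  of degree at most $2\max|D_{ij}|$.  These functions lie in a
  finite-dimensional vector space, so evaluation at some finite set of
  vertices embeds $U$ in a lattice.  Thus $U$ is free abelian of finite
  rank.  It contains each $\alpha(s,\cdot)$ and the constant function
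  $\mathbf 1$.  The formulas
  \[
    s\cdot u=u-u(s)\,\alpha(s,\cdot),\qquad
    (g\cdot u)(s')=u(g^{-1}s')
  \]
  define an action of $W\rtimes G$ on $U$.

  For a finite subset $S_0\subseteq S$, the subgroup $\gen{S_0}$ acts
  on restrictions of functions to $S_0$ by the reflection
  representation with Cartan matrix $\alpha|_{S_0\times S_0}$.  By the
  theorem of Tits and Vinberg, a vector with all coordinates positive
  has trivial stabilizer in this representation; see \cite{vinberg}, or
  \cite[Sections 4.1--4.3]{bjornerbrenti}, where the Cartan matrix is
  not assumed to be symmetric or invertible.  Hence $\mathbf 1$ has
  trivial stabilizer in $W$.  So $W$ acts faithfully on $U$, and
  $W\rtimes G$ acts faithfully on $U\oplus\zz^n$.
\end{proof}

\begin{proof}[ of Theorem \ref{reflection}]
  Let $X$ be the given complex, and let $H$ be a torsion-free normal
  subgroup of finite index in $G$.  After subdivision, $X/H$ is a
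  finite aspherical simplicial complex with an action of $G/H$.  It is
  an invariant subcomplex of the boundary of the simplex spanned by its
  vertices and one extra vertex.  Its second derived neighbourhood $M$
  in this sphere is a compact triangulated manifold with an action of
  $G/H$, and deformation retracts equivariantly to $X/H$.  So $G$ acts
  properly and cocompactly on the contractible universal cover
  $\widetilde M$.

  Subdivide so that $\partial M$ is a flag complex, and let $W$ be the
  right-angled Coxeter group of the 1-skeleton of $\partial\widetilde
  M$.  Gluing copies of $\widetilde M$, indexed by $W$, along the dual
  cells of the vertices of $\partial\widetilde M$ gives a contractible
  manifold without boundary, on which $G^+=W\rtimes G$ acts properly
  and cocompactly \cite[Ch.\ 11]{davis}, \cite{davisleary}.  The group
  $G^+$ retracts to $G$, and it is $\zz$-linear by Lemma~\ref{linear}.

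  Finally, $G^+$ acts on the Davis complex of $W$, which is a
  finite-dimensional CAT(0) cube complex, and each finite subgroup
  preserves a cube.  The vertex stabilizers are the conjugates of $G$.
  The stabilizer of a cube of positive dimension is conjugate to
  $W_\sigma\rtimes G_\sigma$, where $\sigma$ is a simplex of
  $\partial\widetilde M$, $W_\sigma$ is generated by the vertices of
  $\sigma$, and $G_\sigma$ is the stabilizer of $\sigma$ in $G$.  These
  groups are finite and fall into finitely many conjugacy classes,
  which proves the last assertion.
\end{proof}

\section{An open question}

Theorem~\ref{main} prescribes the conjugacy classes of $Q$-subgroups,
but it does not prescribe their centralizers.  Which groups occur as
the centralizer of a $Q$-subgroup in a group of type VF, when $Q$ is
not of prime power order?  Such a centralizer need not be finitely
generated \cite{learynucinkis}.  An approach along the lines above
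would need machines of higher dimension, whose configuration complexes
have prescribed fundamental groups and remain aspherical.

\end{document}
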